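# Lozenge tilings of hexagons with four ferns and a central rhombus or slit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved product formulas for the number of lozenge tilings of a hexagon with three collinear ferns removed. We show that his formulas are the case $d=0$ of a larger family. The central fern may be cut into two ferns whose lengths differ by one, and a rhombic hole or a slit of any size $d$ may be inserted between them. The product formula holds with Rosengren's $q$-weight and has a signed companion. For any number of further collinear holes, in any positions, we obtain a product times an explicit determinant whose size measures the departure from the solvable family. We also obtain a new dual of MacMahon's theorem.

## 1. Introduction

A *fern* is a chain of triangular holes of alternating orientations along a lattice line.

### Previous results

Ciucu, Eisenkölbl, Krattenthaler and Zare [CEKZ] gave product formulas for the plain and the $(-1)$-enumeration of tilings of a hexagon with a central triangular hole. Ciucu [C] replaced the triangle by a fern in the plain enumeration. Lai [L1, Theorems 2.2–2.9] added two ferns attached to the boundary, and later treated thirty families in which the middle fern is slightly off centre [L2].

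Rosengren [R] treated one triangular hole in arbitrary position, with a $q$-weight. His answer is a product times a determinant of Askey–Wilson polynomials, whose size depends on the distance from the hole to the centre.

The shuffling theorems of Lai and Rohatgi [LR], Byun [B1, B2] and Fulmek [F] allow arbitrary collinear holes. They evaluate *ratios* of tiling numbers when holes are flipped, keeping rhombic holes and barriers fixed. Ratio theorems for three crossing lines are due to Byun [B3] and, with weights, to Lai [L4]. Byun and Lai [BL] found product formulas for a different geometry, a symmetric fern joined to the boundary by a perpendicular intrusion.

### What is new

1. **A product formula with an additional unbounded parameter** (Theorem 1). It covers two arbitrary side ferns and two arbitrary inner ferns of lengths $k$ and $k+1$, separated by a rhombus or a slit of size $d$. To my knowledge, even the following two central holes are new for general $d$:
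   - a triangle of side $2k+d+1$ with an opposite triangle of side $d$ glued to its base, half a unit from the middle;
   - two triangles of sides $k$ and $k+1$ joined by a slit of length $d$.
2. **Signed $q$-enumerations** (also Theorem 1). These solve Problem 9(a) of Lai's list [L3], and Problems 7(a) and 9(b) for the one-fern and three-fern regions. The shamrock parts of those problems are not treated.
3. **Any number of ferns, of any lengths and in any positions on the line** (Theorem 2). We evaluate the generating function itself, rather than a ratio. This extends Rosengren's one-hole theorem.
4. **A dual of MacMahon's theorem** for the new holes (Theorem 3). It contains a factor that is absent for ferns.

The unsigned weighted formulas for three ferns, requested in [L1, §4] and [L3, Problem 8], are special cases. They can also be approached by combining [R] with weighted flipping [L4], so I do not count them among the main novelties.

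The method is to write the generating function as a Hankel determinant and fold it about the centre of the hole. This produces a $q$-Racah weight. Three ferns use three of its four parameters, and the rhombus or slit supplies the fourth.

## 2. Results

### 2.1. Notation

Fix $0<q\le1$ and put
$$[x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \langle x\rangle=\frac{q^x+q^{-x}}2,\qquad [x]_k=[x][x+1]\cdots[x+k-1],$$
with $[x]=x$ at $q=1$. We use the identities
$$[x]^2-[y]^2=[x-y][x+y],\qquad [2x]=2[x]\langle x\rangle .$$

Let $\Gamma(x)=q^{-(x-1)(x-2)/2}\Gamma_{q^2}(x)$, where $\Gamma_{q^2}$ is Jackson's gamma function. At $q=1$ this is Euler's gamma function. Thus $\Gamma(1)=1$, $\Gamma(x+1)=[x]\Gamma(x)$, and $1/\Gamma$ vanishes at $0,-1,-2,\dots$.

For $a=(a_1,a_2,a_3,a_4)$ write $a_{ij}=a_i+a_j$ and $A=a_1+a_2+a_3+a_4$. Define
$$h_k(a)=\frac{[1]_k\,\Gamma(a_{12}+k)\,\Gamma(a_{14}+k)\,\Gamma(a_{24}+k)\,\Gamma(a_{34}+k)}{[A+k-1]_k\,\Gamma(A+2k)\,\Gamma(1-a_{13}-k)\,\Gamma(1-a_{23}-k)},\qquad Z_n(a)=\prod_{k=0}^{n-1}h_k(a).$$
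The unit vectors of $\mathbb R^4$ are $e_1,\dots,e_4$.

### 2.2. Regions

Let $\ell$ be a horizontal line of the triangular lattice. Choose the origin on $\ell$, at a lattice point or at the midpoint of a unit edge. A *site* is a unit edge of $\ell$, labelled by the abscissa of its midpoint.

Let $J\subset\ell$ be a lattice interval, and let $U,D,B$ be sets of sites in $J$ with $B\cap(U\cup D)=\emptyset$. The remaining sites of $J$ are *free* and form a set $F$. Fix an integer $z$ with $0\le z\le|F|$.

Form a hexagon from two trapezoids with long base $J$, one of height $z+|U|$ above $\ell$ and one of height $z+|D|$ below it. Remove the up-pointing unit triangles based on $U$ and the down-pointing ones based on $D$. These are the *dents*. No lozenge may cross a site of $B$, and these sites are the *barriers*.

A run of $k$ equally oriented dents forces a triangular hole of side $k$. Hence a run of sites carrying one dent each is a fern. Dents at the ends of $J$ force lozenges along the boundary, which produces the hexagons whose west or east vertex is not on $\ell$. These reductions are standard [LR, §5; B1].

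A vertical lozenge whose centre has abscissa $s$ gets weight $\langle s\rangle$, as in [R]. Other lozenges get weight $1$. Forced lozenges are counted as part of the tiling. For $\sigma=\pm1$ put
$$M^\sigma=\sum_{\text{tilings}}\sigma^{\#\{\text{vertical lozenges crossing }\ell\text{ at negative sites}\}}\prod_{\text{vertical lozenges}}\langle s\rangle .$$
At $q=1$, $M^+$ is the number of tilings. For a triangular hole whose base contains the origin, $M^-$ at $q=1$ is the $(-1)$-enumeration of [CEKZ], up to a global sign.

Finally, set
$$\Delta(S)=\prod_{\substack{s,s'\in S\\ s<s'}}([s']-[s]),\qquad \kappa_m=\prod_{1\le i<j\le m}2\Big[\frac{j-i}2\Big],\qquad C=\frac{\Delta(U)\,\Delta(D)}{\kappa_{z+|U|}\,\kappa_{z+|D|}} .$$

### 2.3. Nested regions

A *nested region* is given by intervals $J_1\subseteq J_2\subset J_3\subseteq J_4=J$, where $J_i=[l_i,r_i]$ has length $|J_i|$. They are lattice intervals, except that $J_1$ may be any single point of $\frac12\mathbb Z$, in which case it contains no site. We require the following.

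- $|J_2|\ge1$, and both components of $J_3\setminus J_2$ are nonempty. Their sites are free.
- Each site of $J_4\setminus J_3$ and of $J_2\setminus J_1$ carries exactly one dent, of arbitrary orientation. These dents form the four ferns.
- Either every site of $J_1$ carries two dents (a **rhombus**, $\delta=1$), or every site of $J_1$ is a barrier (a **slit**, $\delta=-1$). If $J_1$ is a point, take $\delta=1$.

With $(\eta_1,\eta_2,\eta_3,\eta_4)=(\delta,1,-1,1)$, define
$$t_i=l_i+r_i\in\mathbb Z,\qquad a_i=\frac{1+\eta_i|J_i|-|t_i|}{2},\qquad \omega=(-1)^{\max(-t_3,0)+\max(t_4,0)} .$$
Thus $t_i/2$ is the midpoint of $J_i$.

We assume $0\in J_2$ and $a_{12}>0$. Both conditions hold when the origin is the midpoint of $J_2$, so they do not restrict the shape of the region.

**Convention.** On the right-hand sides of Theorems 1 and 2, replace $a_4$ by $a_4+\theta$ throughout and let $\theta\to0$. If $a_{34}>0$, nothing is singular and one simply puts $\theta=0$.

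**Theorem 1 (product formula).** Consider a nested region in which all $|t_i|\le1$ and the set $I=\{i:t_i\ne0\}$ has at most two elements. Put $n=\lfloor z/2\rfloor$ and $\sigma=-(-1)^{t_1+t_2}$. Then
$$M^\sigma=\sigma^n\,\omega^z\,C\,W,$$
where
$$W=\begin{cases}
Z_n(a)^2, & I=\emptyset,\ z\text{ even},\\
0, & I=\emptyset,\ z\text{ odd},\\
Z_{z-n}(a)\,Z_n(a+e_i), & I=\{i\},\\
Z_n(a+e_i)\,Z_n(a+e_j), & I=\{i,j\},\ z\text{ even},\\
-\big(t_i[a_i]+t_j[a_j]\big)\,Z_{n+1}(a)\,Z_n(a+e_i+e_j), & I=\{i,j\},\ z\text{ odd}.
\end{cases}$$

**The basic new family.** Take side ferns of length $b$, two gaps of length $p$, and inner ferns of lengths $k+1$ and $k$ around a rhombus or slit of size $d$. Put $c=2k+d+1$. Then $t=(1,0,0,0)$, and
$$M^+=C\,Z_{\lceil z/2\rceil}(a)\,Z_{\lfloor z/2\rfloor}(a+e_1),\qquad a=\Big(\frac{\delta d}2,\ \frac{c+1}2,\ \frac{1-c}2-p,\ \frac{c+1}2+p+b\Big).$$

For example, take $q=1$, $b=k=0$, $d=1$, $p=z=2$, with the single dent pointing up. The rhombus gives $36\cdot192/24=288$ tilings, and the slit gives $8\cdot36/2=144$.

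**Lai's regions.** These are cases in which $J_1$ is a point. Its position does not affect the region, but it selects the sign $\sigma$. The vectors $t$ are as follows.

| Family in [L1] | $t$ for $M^+$ | $t$ for $M^-$ |
|---|---|---|
| $R^\odot,\ Q^\odot$ | $(1,0,0,0)$ | $(0,0,0,0)$ |
| $R^\leftarrow,\ Q^\leftarrow$ | $(0,-1,0,0)$ | $(0,0,1,1)$ |
| $R^\nwarrow,\ Q^\nwarrow$ | $(1,0,0,1)$ | $(0,0,0,1)$ |
| $R^\swarrow$ | $(1,0,1,0)$ | $(0,0,1,0)$ |
| $Q^\nearrow$ | $(1,0,-1,0)$ | $(0,0,-1,0)$ |

Our hypotheses omit only the degenerate cases in which the middle fern is empty or touches a side fern. Those are the two-fern regions of [CL].

### 2.4. Arbitrary positions and arbitrarily many holes

Start with any nested region, with no bound on the $t_i$. Place additional dents and barriers on any of its free sites. Let $E$ be the multiset of positions of the additional dents, a double dent being counted twice. Let $B'$ be the set of additional barriers. The symbols $U,D,F,z,C$ now refer to the resulting region.

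Every region of §2.2 with a singly dented site that is not at an end of $J$ arises in this way. Indeed, take that site as $J_2$, put the origin at its midpoint, and take $J_3=J$ and $J_1=\{0\}$ or $\{\frac12\}$. The two choices of $J_1$ give the two signs $\sigma$ below.

Define
$$P_i(y)=\prod_{j=0}^{|t_i|-1}\big(y-\operatorname{sgn}(t_i)[a_i+j]\big),\qquad P(y)=\prod_{i=1}^4P_i(y)\prod_{u\in E}(y-[u]).$$
Let $\rho_1,\dots,\rho_r$ be the roots of $P$, so that $r=\sum_i|t_i|+|E|$. Write $\partial_if$ for the divided difference of $f$ at $\rho_1,\dots,\rho_i$. Repeated nodes are allowed.

Put $\chi=0$ on $B'$, and $\chi(s)=(-1)^{\#\{u\in E\,:\,u/s>1\}}$ for $s\in F$. Let
$$X=\{s\in F\cup B':\chi(s)\ne1\}.$$

We also need the weight and the monic polynomials
$$v_a(s)=\frac{\Gamma(s+a_1)\,\Gamma(s+a_2)\,\Gamma(a_4+s)\,\Gamma(a_4-s)}{\Gamma(s+1-a_1)\,\Gamma(s+1-a_2)\,\Gamma(1-a_3+s)\,\Gamma(1-a_3-s)},$$
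$$R_k(x)=\sum_{j=0}^k\frac{[1]_k}{[1]_j[1]_{k-j}}\,\frac{[a_{12}+j]_{k-j}[a_{13}+j]_{k-j}[a_{14}+j]_{k-j}}{[A+k+j-1]_{k-j}}\prod_{m=0}^{j-1}\big(x-[a_1+m]^2\big).$$

Set $p_{2k}(y)=R_k(y^2)$ and $p_{2k+1}(y)=yR_k(y^2)$. Let $j\mapsto j^*$ exchange $2k$ and $2k+1$ for every $k$. Put
$$K_\xi(y)=(\chi(\xi)-1)\operatorname{sgn}(\xi)\langle\xi\rangle\, v_a(|\xi|)\sum_{j=0}^{z-1}\frac{p_j([\xi])\,p_{j^*}(y)}{h_{\lfloor j/2\rfloor}(a)}\qquad(\xi\in X).$$

**Theorem 2.** Suppose $r\ge1$. Put $n=\lfloor z/2\rfloor$ and $\sigma=-(-1)^{t_1+t_2+|E|}$. Then
$$M^\sigma=(-1)^{rz+z-n}\,\omega^z\,C\,Z_{z-n}(a)\,Z_n(a)\,
\det\begin{pmatrix}\partial_ip_k&\partial_iK_{\xi'}\\ p_k([\xi])&\mathbf 1_{\xi=\xi'}+K_{\xi'}([\xi])\end{pmatrix}.$$
The rows are indexed by $i=1,\dots,r$, followed by $\xi\in X$. The columns are indexed by $k=2n$, then $k=z+1,\dots,z+r-1$, followed by $\xi'\in X$.

The hypothesis $r\ge1$ is automatic when $\sigma=+1$. The determinant has size $\sum_i|t_i|+|E|+|X|$.

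- If the additional holes are ferns of even length, then $X=\emptyset$ wherever they are placed.
- If the additional holes and barriers are arbitrary but lie within distance $b$ of $J_2$, then $|X|\le2b$.

In both cases, for fixed offsets $t_i$, the size stays bounded as the hexagon, the four original ferns, and the rhombus or slit grow.

### 2.5. A dual of MacMahon's theorem

Let $q=1$. Fix two side ferns of equal length. Fix also a central cluster with $c=|J_2|$ and $d=|J_1|$, which is either a fern ($d=0$) or has inner ferns whose lengths differ by one. Let $\mathcal H_p$ be the resulting nested region with both gaps of length $p$ and with $z=z(p)$.

Let $U_i,D_i$ $(i=1,2,3)$ be the dent sets of the three clusters. Form $\mathcal H'_p$ in the same hexagon by replacing the $i$-th cluster by $|U_i|$ consecutive up dents followed by $|D_i|$ consecutive down dents. The side ferns keep their sites. The new middle fern, of length $c+\delta d$, is placed with its midpoint within $\frac12$ of the midpoint of $J$.

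For $S=\{s_1<\dots<s_m\}$ put $\dim S=\prod_{i<j}\frac{s_j-s_i}{j-i}$, the tiling number of a dented semihexagon.

**Theorem 3.** If $p\to\infty$ and $z/(2p)\to\tau\in(0,1)$, then
$$\frac{M^+(\mathcal H_p)}{M^+(\mathcal H'_p)}\longrightarrow(1-\tau^2)^{-\delta cd/2}\prod_{i=1}^3\dim U_i\,\dim D_i .$$

For $d=0$ this is the product of six semihexagon numbers that appears in Lai's dual [L1, §2.5]. For an asymptotically regular hexagon we have $\tau=\frac12$, and the new factor is $(4/3)^{\delta cd/2}$.

## 3. Tilings as a Hankel determinant

Cutting along $\ell$ is the method of [B1, B2, F]. The trapezoid formula (1) below is known; see [CLP] for $q=1$, and [BGR, BL] for weights of this type. We include a proof to fix the normalization.

**Lemma 4.** For any region of §2.2, put
$$w(s)=\langle s\rangle\prod_{u\in U}\big|[s]-[u]\big|\prod_{u\in D}\big|[s]-[u]\big| .$$
Then
$$M^\sigma=C\,\det_{0\le i,j<z}\Big(\sum_{s\in F}\sigma^{\mathbf 1_{s<0}}\,w(s)\,[s]^{i+j}\Big).$$

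*Proof.* Let $T(S)$ be the generating function of a trapezoid of height $m$ with dents at $S=\{s_1<\dots<s_m\}$ on its long base. We claim that
$$T(S)=\Delta(S)/\kappa_m.\tag{1}$$

This is clear for $m\le1$. The vertical lozenges crossing the next horizontal line have positions $Y=\{y_1,\dots,y_{m-1}\}$ with $s_i<y_i<s_{i+1}$ and $y_i\in s_i+\frac12+\mathbb Z$. Hence
$$T(S)=\sum_YT(Y)\prod_i\langle y_i\rangle .$$

We have $[y\pm\frac12]=\langle\frac12\rangle[y]\pm[\frac12]\langle y\rangle$ and $\langle y\rangle^2=1+\frac14(q-q^{-1})^2[y]^2$. Therefore
$$[y+\tfrac12]^k-[y-\tfrac12]^k=\langle y\rangle\,g_k([y])$$
for a polynomial $g_k$ of degree $k-1$. Letting $y\to\infty$ shows that its leading coefficient is $2[k/2]$.

Subtract consecutive rows of the Vandermonde determinant and telescope:
$$\Delta(S)=\det_{1\le i,k<m}\big([s_{i+1}]^k-[s_i]^k\big)=\prod_{k=1}^{m-1}2[k/2]\cdot\sum_Y\Delta(Y)\prod_i\langle y_i\rangle .$$
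Since $\kappa_m/\kappa_{m-1}=\prod_{k=1}^{m-1}2[k/2]$, induction proves (1).

Counting unit triangles above $\ell$ shows that exactly $z$ vertical lozenges cross $\ell$ in every tiling. If they occupy $S\subseteq F$, the total weight of the corresponding tilings is
$$T(U\cup S)\,T(D\cup S)\prod_{s\in S}\langle s\rangle=C\,\Delta(S)^2\prod_{s\in S}w(s).$$
Insert the signs, sum over $S$, and apply the Cauchy–Binet formula. ∎

## 4. The $q$-Racah functional

The next lemma is the $q$-Racah orthogonality of Askey and Wilson [AW], in base $q^2$. We derive it in our normalization from the $q$-Pfaff–Saalschütz sum [GR, (II.12)], which reads
$$\sum_{j=0}^k\frac{[-k]_j[\alpha]_j[\beta]_j}{[1]_j[\gamma]_j[1+\alpha+\beta-\gamma-k]_j}=\frac{[\gamma-\alpha]_k[\gamma-\beta]_k}{[\gamma]_k[\gamma-\alpha-\beta]_k}.\tag{2}$$

Call $a\in\mathbb R^4$ *admissible* if

- $a_2>0$ and $a_{12}>0$;
- $N=-a_{23}$ is an integer with $N\ge-1$;
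- none of $a_4+a_1$, $a_4+a_2$, $a_4-a_2$ is an integer.

For admissible $a$ and a polynomial $f(x)$, define
$$\nu_a(f)=\sum_{s=a_2,\,a_2+1,\,\dots,\,-a_3}[2s]\,v_a(s)\,f([s]^2).$$

Put $(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)=(1,1,-1,-1)$. The recurrence for $\Gamma$ gives $v_{a+e_i}(s)=\varepsilon_i([s]^2-[a_i]^2)v_a(s)$. For $i=2,3$, this factor vanishes at the endpoint that is lost from the sum. Thus
$$\nu_a\big((x-[a_i]^2)f\big)=\varepsilon_i\,\nu_{a+e_i}(f).\tag{3}$$

**Lemma 5.** For admissible $a$ we have $\nu_a(R_jR_k)=\mathbf 1_{j=k}\,h_k(a)$. Consequently,
$$\det_{0\le i,j<n}\nu_a(x^{i+j})=Z_n(a).$$

*Proof.* If $N=-1$, then $\nu_a=0$ and every $h_k$ is zero. So let $N\ge0$. By continuity in $a_1$ we may assume $a_1-a_2\notin\mathbb Z$.

*Step 1: the total mass.* We use the identity
$$\prod_{i=1}^4[s+a_i]-\prod_{i=1}^4[s-a_i]=[2s]\Big([A]\big([s]^2-[a_3]^2\big)+[a_{13}][a_{23}][a_{34}]\Big).\tag{4}$$
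For $q<1$, the left side is odd in $s$ and is a Laurent polynomial in $q^{2s}$ of degree at most $2$. So it equals $[2s]$ times an affine function of $[s]^2$. The coefficient of $q^{4s}$ and the value at $s=a_3$ determine that function and give (4). The case $q=1$ follows by taking a limit.

Put $\Phi(s)=v_a(s)\prod_i[s-a_i]$. Then $\Phi(s+1)=v_a(s)\prod_i[s+a_i]$ and $\Phi(a_2)=\Phi(1-a_3)=0$. Multiply (4) by $v_a(s)$ and sum over $s$. The left side telescopes to zero, so (3) gives
$$\nu_{a+e_3}(1)=\frac{[a_{13}][a_{23}][a_{34}]}{[A]}\,\nu_a(1).$$
The function $h_0$ satisfies the same recurrence, and the multiplier is nonzero for $N\ge1$. For $N=0$,
$$\nu_a(1)=[2a_2]\,v_a(a_2)=\frac{\Gamma(a_{12})\Gamma(a_{24})\Gamma(a_{34})}{\Gamma(1-a_{13})}=h_0(a).$$
Induction on $N$ gives $\nu_a(1)=h_0(a)$.

*Step 2: orthogonality.* Let
$$\phi_j=\prod_{m=0}^{j-1}(x-[a_1+m]^2),\qquad \psi_l=\prod_{m=0}^{l-1}(x-[a_4+m]^2).$$
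By (3) and Step 1,
$$\nu_a(\phi_j\psi_l)=(-1)^lh_0(a+je_1+le_4)=(-1)^{j+l}h_0(a)\frac{[a_{14}]_{j+l}[a_{12}]_j[a_{13}]_j[a_{24}]_l[a_{34}]_l}{[A]_{j+l}} .$$
Therefore
$$\nu_a(R_k\psi_l)=(-1)^lh_0(a)\,\frac{[a_{12}]_k[a_{13}]_k[a_{14}]_k}{[A+k-1]_k}\,\frac{[a_{14}]_l[a_{24}]_l[a_{34}]_l}{[A]_l}\sum_{j=0}^k\frac{[-k]_j[A+k-1]_j[a_{14}+l]_j}{[1]_j[a_{14}]_j[A+l]_j}.$$

By (2), the last sum equals $[-l]_k[a_{23}]_k/([a_{14}]_k[A+l]_k)$. This vanishes for $l<k$. For $l=k$ we obtain
$$\nu_a(R_k\psi_k)=h_0(a)\,\frac{[1]_k\prod_{i<j}[a_{ij}]_k}{[A+k-1]_k\,[A]_{2k}}=h_k(a).$$
Since $R_k$ and $\psi_k$ are monic of degree $k$, both assertions follow. ∎

## 5. Folding the tiling weight

For a nested region, the definitions give
$$a_2=\tfrac12+\min(-l_2,r_2),\qquad -a_3=\max(-l_3,r_3)-\tfrac12,\qquad a_4=\tfrac12+\min(-l_4,r_4).$$
These three numbers are positions of sites. Moreover, $-a_2<a_1\le a_2<a_4$ and $N=-a_{23}\ge0$. All $a_i$ lie in $\frac12\mathbb Z$, so $a+\theta e_4$ is admissible for $0<\theta<\frac12$.

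Let $\Omega$ be the set of sites $s$ of $\ell$ with $a_2\le|s|\le-a_3$. Put $P_0=P_1P_2P_3P_4$.

**Lemma 6.** In a nested region without additional holes, every free site lies in $\Omega$, and $(P_2P_3)([s])=0$ at every other $s\in\Omega$. At a free site,
$$w(s)=\omega\,\operatorname{sgn}(s)^{t_1+t_2}\lim_{\theta\to0}\ \langle s\rangle\,P_0([s])\,v_a(|s|),\tag{5}$$
where $a_4$ is replaced by $a_4+\theta$ in both $P_0$ and $v_a$.

*Proof.* Let $G_i=\{\operatorname{sgn}(t_i)(a_i+j):0\le j<|t_i|\}$, and let $S_i$ be the set of sites in $J_i$. The definition of $a_i$ gives the following disjoint unions, in which progressions have step $1$:

- if $\eta_i=1$ and $a_i\ge\frac12$, then $S_i=G_i\sqcup\{1-a_i,\dots,a_i-1\}$;
- if $\eta_i=1$ and $a_i\le0$, then $G_i=S_i\sqcup\{a_i,\dots,-a_i\}$;
- if $\eta_i=-1$, then $S_i\sqcup G_i=\{a_i,\dots,-a_i\}$.

The cases $i=2,3$ prove the first sentence of the lemma.

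If a finite set $S$ satisfies $S=-S$, then $\prod_{u\in S}([s]-[u])=\prod_{u\in S}[s-u]$. Put $\pi_i(s)=\prod_{u\in S_i}([s]-[u])$. In all three cases we obtain
$$\pi_i(s)^{\eta_i}=P_i([s])\,\frac{\Gamma(s+a_i)}{\Gamma(s+1-a_i)}\tag{6}$$
as meromorphic functions of $s$, with $\theta=0$.

Since $0\in J_2$, the negative free sites are exactly those to the left of $J_2$. Counting the dents to the right of a free site $s$ gives
$$w(s)=(-1)^{r_4-r_3}\operatorname{sgn}(s)^{|J_1|+|J_2|}\,\langle s\rangle\,\pi_1(s)^\delta\,\pi_2(s)\,(\pi_4/\pi_3)(s).\tag{7}$$

For an integer $m$ we have
$$\frac{\Gamma(x+m)}{\Gamma(x)}=(-1)^m\frac{\Gamma(1-x)}{\Gamma(1-x-m)}.$$
Hence, for $i=1,2$, the gamma quotient in (6) is multiplied by $(-1)^{2a_i-1}$ under $s\mapsto-s$. The product of the quotients for $i=3,4$ equals
$$(-1)^{a_{34}-1}\frac{\Gamma(a_4+s)\,\Gamma(a_4-s)}{\Gamma(1-a_3+s)\,\Gamma(1-a_3-s)},$$
which is even in $s$. We also have
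$$|J_1|+|J_2|+2a_{12}\equiv t_1+t_2\pmod 2,$$
$$a_{34}-1=r_4-r_3-\max(t_4,0)-\max(-t_3,0).$$
Substituting (6) into (7) now gives (5) with $\theta=0$, provided any singularity is removed by continuity in $s$.

It remains to compare this with the limit in $\theta$. The only possible singularity at a free site is the simple pole of $\Gamma(a_4-|s|)$ when $|s|\ge a_4$. In that case $s=\operatorname{sgn}(t_4)(a_4+j)\in G_4$ for some $j$.

Put $u=\operatorname{sgn}(t_4)(a_4+\theta+j)$, so that $[s]-[u]$ is a factor of $P_4([s])$. Near the point in question, both
$$\frac{[s]-[u]}{[s-u]}\qquad\text{and}\qquad [s-u]\,\Gamma(a_4+\theta-|s|)$$
extend to jointly continuous functions of $(s,\theta)$. The two limits therefore agree. ∎

In the rest of this section and in §§6–7, $a_4$ stands for $a_4+\theta$ with $0<\theta<\frac12$. Define a functional on polynomials in $y$ by
$$L(f)=\sum_{s\in\Omega}\operatorname{sgn}(s)\langle s\rangle\,v_a(|s|)\,f([s]).$$
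Pairing $s$ with $-s$ gives the key relations
$$L\big(g(y^2)\big)=0,\qquad L\big(y\,g(y^2)\big)=\nu_a(g).\tag{8}$$

Now allow additional dents and barriers. At $s\in F$, the additional dents multiply $w(s)$ by
$$\prod_{u\in E}\big|[s]-[u]\big|=\chi(s)\operatorname{sgn}(s)^{|E|}\prod_{u\in E}([s]-[u]).$$
Also, $P([s])=0$ for $s\in E$, and $\chi=0$ on $B'$. Put
$$m_\xi=(\chi(\xi)-1)\operatorname{sgn}(\xi)\langle\xi\rangle v_a(|\xi|),\qquad L'(f)=L(f)+\sum_{\xi\in X}m_\xi f([\xi]).$$
For $\sigma=-(-1)^{t_1+t_2+|E|}$, Lemmas 4 and 6 give
$$M^\sigma=\omega^z\,C\,\lim_{\theta\to0}H,\qquad H=\det_{0\le i,j<z}L'\big(P(y)\,y^{i+j}\big).\tag{9}$$

## 6. Proof of Theorem 1

Here $L'=L$. So $H$ is the Gram determinant, in the monomial basis, of the form $(f,g)\mapsto L(Pfg)$ on polynomials of degree less than $z$.

For a polynomial $g(x)$, write $H_m(g)=\det_{0\le k,l<m}\nu_a(g\,x^{k+l})$.

**Case $P=1$.** By (8), the form vanishes on pairs of even polynomials and on pairs of odd polynomials. Hence $H=0$ if $z$ is odd, and $H=(-1)^nH_n(1)^2$ if $z=2n$.

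**Case $P=y-\alpha$.** Use the basis consisting of $y^{2k}$ for $k<z-n$ and $(y+\alpha)y^{2k}$ for $k<n$. The change of basis has determinant $\pm1$. The two groups are orthogonal because $(y+\alpha)P$ is even. By (8),
$$H=H_{z-n}(1)\,H_n(x-\alpha^2).$$
This is Chihara's quadratic construction [Ch], which also underlies the complementary Bannai–Ito polynomials [TVZ].

**Case $P=(y-\alpha)(y-\beta)$.** The two identities below are polynomial in $\alpha$ and $\beta$ for fixed $\nu_a$. It is therefore enough to prove them for $\alpha\ne\pm\beta$.

If $z=2n$, use the basis $(y+\alpha)y^{2k}$, $(y+\beta)y^{2k}$ for $k<n$. The change of basis has determinant $\pm(\alpha-\beta)^n$. The two groups are orthogonal because $(y+\alpha)(y+\beta)P$ is even. By (8), the diagonal blocks have entries
$$(\alpha-\beta)\,\nu_a\big((x-\alpha^2)x^{k+l}\big)\qquad\text{and}\qquad(\beta-\alpha)\,\nu_a\big((x-\beta^2)x^{k+l}\big).$$
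Hence
$$H=(-1)^n\,H_n(x-\alpha^2)\,H_n(x-\beta^2).$$

If $z=2n+1$, use $y^{2k}$ for $k\le n$ and $(y+\alpha)(y+\beta)y^{2k}$ for $k<n$. The change of basis has determinant $\pm(\alpha+\beta)^n$, and the groups are again orthogonal. The diagonal blocks have entries
$$-(\alpha+\beta)\,\nu_a(x^{k+l})\qquad\text{and}\qquad(\alpha+\beta)\,\nu_a\big((x-\alpha^2)(x-\beta^2)x^{k+l}\big).$$
Hence
$$H=(-1)^{n+1}(\alpha+\beta)\,H_{n+1}(1)\,H_n\big((x-\alpha^2)(x-\beta^2)\big).$$

**Evaluation.** Under the hypotheses of Theorem 1, the roots of $P$ are $t_i[a_i]$ for $i\in I$. By (3) and Lemma 5,
$$H_m(1)=Z_m(a),\qquad H_n(x-[a_i]^2)=\varepsilon_i^n\,Z_n(a+e_i),$$
$$H_n\big((x-[a_i]^2)(x-[a_j]^2)\big)=(\varepsilon_i\varepsilon_j)^n\,Z_n(a+e_i+e_j).$$
The shifted vectors are admissible. Indeed, $2\le|F|=2(N+1)-|t_2|-|t_3|$, so $N\ge1$ whenever $I$ contains $2$ or $3$.

Finally, $\sigma$ equals $-1$, $\varepsilon_i$ or $-\varepsilon_i\varepsilon_j$ according as $I$ is $\emptyset$, $\{i\}$ or $\{i,j\}$. Thus $H=\sigma^nW$ in every case, and (9) completes the proof. ∎

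## 7. Proof of Theorem 2

We adapt the classical arguments of Christoffel and Uvarov [U]. Their formulas do not apply directly, because $L(1)=0$ and so $L$ has no sequence of orthogonal polynomials. Instead, (8) and Lemma 5 give
$$L(p_jp_k)=\mathbf 1_{k=j^*}\,h_{\lfloor j/2\rfloor}(a).\tag{10}$$

For $j<z$ we have $\lfloor j/2\rfloor\le N$, because $z\le|\Omega|=2N+2$. Since $a_1\le a_2$, both $1-a_{13}-\lfloor j/2\rfloor$ and $1-a_{23}-\lfloor j/2\rfloor$ are then positive. Hence $h_{\lfloor j/2\rfloor}(a)\ne0$.

On polynomials of degree less than $z+r$, consider the $z+r$ functionals
$$f\mapsto L'(p_jf)\quad(0\le j<z),\qquad f\mapsto\partial_if\quad(1\le i\le r).$$
Their determinant $\Xi$ is the same on every basis of monic polynomials of degrees $0,1,\dots,z+r-1$. We compute it in two such bases.

*First basis:* $1,y,\dots,y^{r-1},P,yP,\dots,y^{z-1}P$. Each $\partial_i$ annihilates multiples of $P$, and the matrix $(\partial_iy^{l-1})_{1\le i,l\le r}$ is unitriangular. Since the $p_j$ are monic, $\det_{j,l<z}L'(p_jy^lP)=H$. Therefore
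$$\Xi=(-1)^{rz}H.$$

*Second basis:* $p_0,\dots,p_{z+r-1}$. Separate the point masses by bordering the matrix:
$$\Xi=\det\begin{pmatrix}L(p_jp_k)&m_{\xi'}\,p_j([\xi'])\\ \partial_ip_k&0\\ -p_k([\xi])&\mathbf 1_{\xi=\xi'}\end{pmatrix}.$$
Taking the Schur complement of the identity block recovers the original matrix, which justifies this equality.

Exchange columns $2l$ and $2l+1$ for $0\le l<z-n$. This is possible since $r\ge1$, and it contributes the sign $(-1)^{z-n}$. By (10), the upper left $z\times z$ block becomes diagonal, with determinant $Z_{z-n}(a)Z_n(a)$.

The remaining polynomial columns have indices $2n,z+1,\dots,z+r-1$, in that order. They vanish in the first $z$ rows. The Schur complement of the diagonal block is therefore
$$\begin{pmatrix}\partial_ip_k&-\partial_iK_{\xi'}\\ -p_k([\xi])&\mathbf 1_{\xi=\xi'}+K_{\xi'}([\xi])\end{pmatrix}.$$
Negating the rows and the columns indexed by $X$ leaves its determinant unchanged and gives the matrix of Theorem 2. Equate the two expressions for $\Xi$ and apply (9). ∎

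## 8. Proof of Theorem 3

Put the origin at the midpoint of $J$, and let $c'=c+\delta d\ge1$. Both regions have $t_3=t_4=0$, and they have the same $a_3$, $a_4$ and $z$. Both fall under the case $I=\{i\}$ of Theorem 1, with $\sigma=\omega=1$. The first two coordinates of $a$ and of $a+e_i$ are as follows.

| Region | in $a$ | in $a+e_i$ |
|---|---|---|
| $\mathcal H_p$ | $\big(\frac{\delta d}2,\frac{c+1}2\big)$ | $\big(\frac{\delta d}2+1,\frac{c+1}2\big)$ |
| $\mathcal H'_p$, $d$ even | $\big(0,\frac{c'+1}2\big)$ | $\big(1,\frac{c'+1}2\big)$ |
| $\mathcal H'_p$, $d$ odd | $\big(\frac12,\frac{c'}2\big)$ | $\big(\frac12,\frac{c'}2+1\big)$ |

Within each column, the sum of the two coordinates is the same in all rows. The sum of the squares of the four numbers in the first row, minus the corresponding sum in either other row, is
$$\Big(\frac{d^2}2+\delta d+1+\frac{(c+1)^2}2\Big)-\Big(1+\frac{(c'+1)^2}2\Big)=-\delta cd.\tag{11}$$

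When $a_{12}$, $a_3$ and $a_4$ are fixed, $\log h_k(a)$ depends on $a_1,a_2$ only through $g_k(a_1)+g_k(a_2)$, where
$$g_k(\alpha)=\log\Gamma(\alpha+a_4+k)-\log\Gamma(1-\alpha-a_3-k).$$
Here $a_4=p+O(1)$ and $-a_3=p+O(1)$. Since $\tau<1$, both gamma arguments are at least a constant multiple of $p$, uniformly for $k\le z/2$ and bounded $\alpha$.

Using $(\log\Gamma)''(x)=x^{-1}+O(x^{-2})$, Taylor's theorem gives, uniformly in $k$,
$$g_k(\alpha)=g_k(0)+\alpha g_k'(0)+\frac{\alpha^2}2\Big(\frac1{p+k}-\frac1{p-k}\Big)+O(p^{-2}).$$
The constant and linear terms cancel between the two regions. For $m=\lfloor z/2\rfloor$ or $m=\lceil z/2\rceil$,
$$\sum_{k=0}^{m-1}\Big(\frac1{p+k}-\frac1{p-k}\Big)\longrightarrow\log(1-\tau^2).$$
The errors sum to $O(1/p)$. By (11), the ratio of the two factors $W$ tends to $(1-\tau^2)^{-\delta cd/2}$.

It remains to compare the prefactors $C$. The factors $\kappa$ cancel. Pairs of dents in the same cluster contribute exactly $\prod_i\dim U_i\,\dim D_i$. There are boundedly many pairs of dents in different clusters. Each contributes a ratio of two distances of order $p$ that differ by $O(1)$, and so tends to $1$. ∎
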